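\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A short proof of the transfer of stability]{A Short Proof of the Transfer of Stability from the Classical to the Fractional Anisotropic Calder\'on Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

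\begin{abstract}
We give a short proof of the theorem of Baers and R\"uland that fractional source-to-solution data on a closed manifold stably determine the classical ones. Finite speed of propagation reduces the problem to a statement about one function of one variable, which follows from Hadamard's three-lines theorem. No Carleman estimate or other unique continuation result is used. The argument replaces the logarithmic modulus of continuity by $\exp(-c\sqrt{|\log\eps|})$, and it needs neither flatness of the measurement set nor bounds on derivatives of the metrics. It also applies to the spectral fractional Dirichlet Laplacian. Finally, we show by an example that the norms in the original single measurement statement require a correction, which is built into our formulation.
\end{abstract}

\maketitle

\section{Introduction}

We revisit the quantitative relation between the fractional and the classical anisotropic Calder\'on problem with source-to-solution data. Baers and R\"uland \cite{BR25} proved that two metrics with close nonlocal data have close local data, both on closed manifolds and for the spectral Dirichlet problem on bounded domains. Hence every stability estimate for the local problem yields one for the nonlocal problem. Our aim is to prove this transfer of stability by elementary means.

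\subsection{Transfer of stability on closed Riemannian manifolds}

\subsubsection{Set-up}
Let $M$ be a closed, connected, smooth $n$-dimensional manifold with a fixed background metric $\bar g$. Let $O'\Subset O\subset M$ be open and non-empty, and let $s\in(0,1)$. We compare two smooth metrics $g_1,g_2$ under the following conditions.

\medskip
\textbf{Assumption (H1):} There is $\theta\in(0,1)$ such that $\theta\bar g\le g_j\le\theta^{-1}\bar g$ for $j\in\{1,2\}$.

\medskip
\textbf{Assumption (H2):} The metrics agree on the measurement set, that is, $g_1=g_2$ in $O$.

\medskip
In \cite{BR25} it is assumed in addition that $|\nabla g_j|$ is uniformly bounded and that $O$ is flat.

Let $(\phi_k^j)_{k\ge0}$ be an orthonormal eigenbasis of $-\Delta_{g_j}$, with eigenvalues $0=\lambda_0^j<\lambda_1^j\le\cdots$. For $\alpha\in\{s,1\}$ let $\widetilde H^{-\alpha}_\diamond(O)$ consist of the elements of $\widetilde H^{-\alpha}(O)$ with mean zero (see Section \ref{sec:spaces} for the notation). The source-to-solution map sends $f$ to the restriction to $O$ of the mean zero solution of $(-\Delta_{g_j})^\alpha u=f$:
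\begin{equation}\label{eq:L}
L^j_{\alpha,O}:\widetilde H^{-\alpha}_\diamond(O)\to H^\alpha(O),\qquad
L^j_{\alpha,O}f=\sum_{k\ge1}(\lambda_k^j)^{-\alpha}\la f,\phi_k^j\ra\,\phi_k^j\big|_O .
\end{equation}
We write $D_\alpha:=L^1_{\alpha,O}-L^2_{\alpha,O}$. Thus $D_s$ is the difference of the nonlocal data and $D_1$ is the difference of the local data.

\subsubsection{Main results}
In the following two theorems the constants $c,C>0$ depend only on $s$, $(M,\bar g)$, $O'$, $O$ and $\theta$.

\begin{thm}[Single measurement]\label{thm:single}
Assume (H1) and (H2). Let $f\in\widetilde H^{-s}_\diamond(O)$, $E\ge\|f\|_{H^{-1}(M)}$ and $\eps\in(0,1)$. If $\|D_sf\|_{L^2(O)}\le\eps E$, and in particular if $\|D_sf\|_{H^s(O)}\le\eps E$, then
\[
\|D_1f\|_{H^1(O')}\le Ce^{-c\sqrt{|\log\eps|}}\,E .
\]
\end{thm}

\begin{thm}[Infinitely many measurements]\label{thm:infinite}
Assume (H1) and (H2), and let $\eps\in(0,1)$. If $\|D_s\|_{\widetilde H^{-s}_\diamond(O)\to H^s(O)}\le\eps$, then
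\[
\|D_1\|_{\widetilde H^{-1}_\diamond(O')\to H^1(O')}\le Ce^{-c\sqrt{|\log\eps|}} .
\]
\end{thm}

For every $\beta>0$ we have $e^{-c\sqrt{|\log\eps|}}\le C_\beta|\log\eps|^{-\beta}$. Therefore Theorem \ref{thm:infinite} contains \cite[Theorem 1.2]{BR25}, and with it the conditional stability result \cite[Corollary 1.3]{BR25}. The comparison for a single measurement needs more care.

\begin{rmk}[The norms in the single measurement estimate]\label{rmk:norms}
As printed, \cite[Theorem 1.1]{BR25} asserts that, with constants independent of $f$,
\begin{equation}\label{eq:mixed}
\|D_sf\|_{H^s(O)}\le\eps\|f\|_{H^{-s}(M)}
\quad\Longrightarrow\quad
\|D_1f\|_{H^1(O')}\le C|\log\eps|^{-\beta}\|f\|_{H^{-1}(M)} .
\end{equation}
We do not prove \eqref{eq:mixed} for all $f$, because it is false: Proposition \ref{prop:counter} gives a counterexample. The obstruction is that two different norms of $f$ appear. Theorem \ref{thm:single} contains both ways of correcting this.
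\begin{itemize}
\item The choice $E=\|f\|_{H^{-s}(M)}$ keeps the hypothesis of \eqref{eq:mixed}. This is the single measurement estimate which is established in \cite[Proposition 3.8]{BR25}. (There it is stated in $H^{2-s}(O')$. As $D_1f$ is harmonic in the flat set $O$, that form follows from Theorem \ref{thm:single} on a slightly larger set by interior estimates.)
\item The choice $E=\|f\|_{H^{-1}(M)}$ keeps the conclusion of \eqref{eq:mixed}. Used with $\eps^{1/2}$ in place of $\eps$, it also proves \eqref{eq:mixed} itself for all $f$ with $\|f\|_{H^{-s}(M)}\le\eps^{-1/2}\|f\|_{H^{-1}(M)}$.
\end{itemize}
\end{rmk}

\subsection{Transfer of stability for the spectral fractional Laplacian}

\subsubsection{Set-up}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, let $O'\Subset O\Subset\Omega$ be open, and let $a_1,a_2\in L^\infty(\Omega,\R^{n\times n}_{sym})$.

\medskip
\textbf{Assumption (H'):} For $j\in\{1,2\}$ we have $\theta\le a_j\le\theta^{-1}$ in $\Omega$ and $a_j=\Id$ in $O$.

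\medskip
We define $D_s$ and $D_1$ by the series in \eqref{eq:L}, now formed with the Dirichlet eigenpairs $(\lambda_k^j,\phi_k^j)_{k\ge1}$ of $-\nabla\cdot a_j\nabla$. No condition is imposed on the mean of $f$. The spectral Sobolev spaces are denoted by $\mathcal H^\alpha$.

\subsubsection{Main results}
The same proof gives the counterpart of \cite[Theorem 1.7]{BR25}, with the norms arranged as in Remark \ref{rmk:norms}.

\begin{thm}[Spectral setting]\label{thm:spectral}
Assume (H'). There are $c,C>0$, depending only on $s$, $\Omega$, $O'$, $O$ and $\theta$, such that the following holds for $\eps\in(0,1)$.
\begin{enumerate}
\item If $f\in\widetilde{\mathcal H}^{-s}(O)$, $E\ge\|f\|_{\mathcal H^{-1}(\Omega)}$ and $\|D_sf\|_{L^2(O)}\le\eps E$, then
$\|D_1f\|_{H^1(O')}\le Ce^{-c\sqrt{|\log\eps|}}E$.
\item If $\|D_s\|_{\widetilde{\mathcal H}^{-s}(O)\to\mathcal H^s(O)}\le\eps$, then
$\|D_1\|_{\widetilde{\mathcal H}^{-1}(O')\to H^1(O')}\le Ce^{-c\sqrt{|\log\eps|}}$.
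\end{enumerate}
\end{thm}

As a by-product, one of the two logarithms in \cite[Corollary 1.8]{BR25} disappears.

\begin{cor}[Isotropic metrics]\label{cor:iso}
Let $n\ge3$. Let $A\Subset\Omega$ and $O\Subset\Omega\setminus\overline A$ be Lipschitz domains such that $\Omega\setminus\overline A$ is connected. Let $a_j=\gamma_j\Id$, where $\theta\le\gamma_j\le\theta^{-1}$, $\gamma_j=1$ in $\Omega\setminus A$ and $\|\gamma_j\|_{H^{\ell+2}(\Omega)}\le N$ for some $\ell>n/2$. Then there are $C,\sigma>0$, depending only on $s$ and these a priori data, such that for $\eps\in(0,\frac12)$
\[
\|D_s\|_{\widetilde{\mathcal H}^{-s}(O)\to\mathcal H^s(O)}\le\eps
\quad\Longrightarrow\quad
\|\gamma_1-\gamma_2\|_{L^\infty(\Omega)}\le C|\log\eps|^{-\sigma}.
\]
\end{cor}

This corollary uses the stability of the local problem from \cite{BR25}. None of our other proofs relies on a result of that article.

\subsection{Main ideas and outline of the argument}
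We test $D_1f$ with a function $h$ supported in $O'$ and let $W_th$ be the wave issued from $h$. For a short time $|t|\le d$ this wave stays in $O$, so it is the same for both metrics. Expanding in eigenfunctions, we obtain a signed measure $\mu$ on the frequency axis with total mass $\la D_1f,h\ra$ such that, for $|t|\le d$,
\[
V(t):=\int(1-\cos t\xi)\,d\mu(\xi)=0,\qquad
\int\xi^{2-2s}\cos(t\xi)\,d\mu(\xi)=\la D_sf,W_th\ra .
\]
From here on the manifold plays no role. We consider the function
\[
U(\zeta)=\int_{|r|>d}\frac{V(r)}{(r^2+\zeta)^{3/2-s}}\,dr ,
\]
which is holomorphic off $(-\infty,-d^2]$. On $(-d^2,0]$ it is a multiple of an average of the nonlocal data, and so it is of size $\eps$. The three-lines theorem gives $|U(y^2)|\le C\eps^{c/y}$ for $y\ge1$. On the other hand, $y^{2-2s}U(y^2)$ converges exponentially fast to a multiple of the total mass of $\mu$ as $y\to\infty$. It remains to take $y=\sqrt{|\log\eps|}$.

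\subsection{Relation to the literature}
The fractional Calder\'on problem goes back to \cite{GSU20}. Uniqueness on closed manifolds was proved in \cite{F21,FGKU21}, and qualitative reductions to the local problem were found in \cite{GU21,CGRU23,R23}.

The closest work is \cite{BR25}. Following \cite{R23}, it writes the local data as a weighted vertical integral of the Caffarelli--Silvestre extension \cite{CS07}. Smallness is carried into the extension by a boundary-bulk inequality from \cite{RS20}. It is then moved upwards along chains of balls by a three-balls inequality, derived from a Carleman estimate, and the norms are adjusted by interpolation. The sequel \cite{BR26} on exterior data propagates smallness in the same way. We dispense with these steps, but keep one idea from \cite{BR25}: to stop at a height $y=y(\eps)$ and control the rest by the spectral gap. In fact, $y^{2-2s}U(y^2)$ plays the role of the truncated vertical integral, and its kernel is the one-dimensional Poisson kernel of order $1-s$ from \cite{CS07}. That a modulus of the form $\exp(-c|\log\eps|^\gamma)$ might be attainable was suggested in \cite[Remark 3.9]{BR25}.

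The idea of combining finite speed of propagation with analytic continuation in time is due to Masuda \cite{M72}, who proved with it that square roots of elliptic operators are antilocal; see also \cite{BZ25}. For $s=\frac12$ our argument is a quantitative form of his. Localizing functions of the Laplacian through the wave group is the method of \cite{CGT82}. For the fractional Calder\'on problem, finite speed of propagation enters the qualitative heat kernel comparison in \cite{FKU26}. One-variable complex analysis and moment problems are used for uniqueness in \cite{F21,FGKU21}, and for quantitative unique continuation of nonlocal operators in \cite{GFR20}.

\subsection{Outline of the article}
Section \ref{sec:prel} fixes the notation and recalls the two classical theorems we need. Theorems \ref{thm:single} and \ref{thm:infinite} are proved in Section \ref{sec:manifold}, and the spectral results in Section \ref{sec:spectral}. Section \ref{sec:opt} contains the counterexample to \eqref{eq:mixed}.

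\section{Preliminaries}\label{sec:prel}

\subsection{Sobolev spaces}\label{sec:spaces}
Functions on $M$ are real-valued. We take the $L^2$ pairing $\la\cdot,\cdot\ra$ and all norms with respect to $g_1$:
\[
\|u\|_{H^\alpha(M)}^2=\sum_k(1+\lambda_k^1)^\alpha|\la u,\phi_k^1\ra|^2 .
\]
For an open set $B$, the space $\widetilde H^\alpha(B)$ is the closure of $C_c^\infty(B)$ in $H^\alpha(M)$, and $H^\alpha(B)$ is the space of restrictions to $B$ with the quotient norm. By Hilbert space duality,
\begin{equation}\label{eq:dual}
\|v\|_{H^1(B)}=\sup\{\la v,h\ra:\ h\in C_c^\infty(B),\ \|h\|_{H^{-1}(M)}\le1\}.
\end{equation}

By (H2), pairing with an element of $\widetilde H^{-1}(O)$ gives the same result for both volume forms. By (H1), the $L^2$ norms and the Dirichlet energies of $g_1$, $g_2$ and $\bar g$ are uniformly comparable. The min-max principle therefore gives $\lambda_1^j\ge\kappa^2$ for some $\kappa>0$ depending only on $(M,\bar g)$ and $\theta$. The norms dual to the $H^1$ norms of $g_1$ and $g_2$ are comparable as well, and so
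\begin{equation}\label{eq:coeff}
\sum_{k\ge1}(\lambda_k^j)^{-1}|\la u,\phi_k^j\ra|^2\le C\|u\|_{H^{-1}(M)}^2
\qquad\text{for }u\in\widetilde H^{-1}(O),\ j\in\{1,2\}.
\end{equation}

\subsection{Finite speed of propagation}
For $h\in C^\infty(M)$ let $W_th$ be the smooth solution of $(\partial_t^2-\Delta_{g_1})W_th=0$ with initial position $h$ and initial velocity zero. It is supported within $g_1$-distance $|t|$ of the support of $h$, see \cite[Chapter 2, Section 6]{T11}. We fix $d\in(0,1]$ with $2d<\theta^{1/2}\dist_{\bar g}(O',M\setminus O)$ and put
\[
K:=\{x\in M:\ \dist_{g_1}(x,O')\le d\}.
\]

\begin{lem}\label{lem:wave}
Let $h$ be smooth and supported in $K$, and let $|t|\le d$. Then $W_th\in C_c^\infty(O)$ and
\begin{equation}\label{eq:wave}
\la W_th,\phi_k^j\ra=\cos\Big(t\sqrt{\lambda_k^j}\Big)\la h,\phi_k^j\ra
\qquad\text{for all $k$ and both }j\in\{1,2\}.
\end{equation}
In particular, $\|W_th\|_{L^2(O)}\le\|h\|_{L^2(O)}$.
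\end{lem}

\begin{proof}
For $|t|\le d$ the wave is supported within $g_1$-distance $2d$ of $O'$, hence in a compact subset of $O$. By (H2) it solves the wave equation for both metrics. Integrating by parts, we see that $b(t)=\la W_th,\phi_k^j\ra$ satisfies $b''=-\lambda_k^jb$ and $b'(0)=0$.
\end{proof}

\subsection{The three-lines theorem}
Let $\Phi$ be bounded and continuous on a closed vertical strip and holomorphic in its interior. Hadamard's theorem states that $x\mapsto\sup_{\tau\in\R}|\Phi(x+i\tau)|$ is then logarithmically convex, see \cite[Theorem 12.8]{Ru87}.

\section{Proof of the main results for the closed manifold setting}\label{sec:manifold}

\subsection{Reduction to one dimension}
For $f\in\widetilde H^{-s}_\diamond(O)$ and $h\in C_c^\infty(O)$ we define a signed measure on $[\kappa,\infty)$ by
\[
\mu_{f,h}:=\mu^1-\mu^2,\qquad
\mu^j:=\sum_{k\ge1}\frac{\la f,\phi_k^j\ra\la h,\phi_k^j\ra}{\lambda_k^j}\,\delta_{\sqrt{\lambda_k^j}} .
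\]
Since $f\in H^{-1}$ and $h\in H^1$, we have $\int\xi^2\,d|\mu_{f,h}|<\infty$. Let $\|\cdot\|$ denote the total variation. The Cauchy--Schwarz inequality with \eqref{eq:coeff}, and the definition \eqref{eq:L}, give
\begin{equation}\label{eq:mass}
\|\mu_{f,h}\|\le C\|f\|_{H^{-1}(M)}\|h\|_{H^{-1}(M)},\qquad \int d\mu_{f,h}=\la D_1f,h\ra .
\end{equation}

\begin{lem}\label{lem:reduction}
If $h$ is supported in $K$ and $|t|\le d$, then
\[
\int(1-\cos t\xi)\,d\mu_{f,h}=0,\qquad
\int\xi^{2-2s}\cos(t\xi)\,d\mu_{f,h}=\la D_sf,W_th\ra .
\]
\end{lem}

\begin{proof}
The second identity follows from \eqref{eq:L} and \eqref{eq:wave}. In the same way, as $f$ has mean zero, $\int\xi^2\cos(t\xi)\,d\mu^j=\la f,W_th\ra$ for both $j$. Hence $\int\xi^2\cos(t\xi)\,d\mu_{f,h}=0$ for $|t|\le d$. Integrating twice in $t$ from $0$ gives the first identity.
\end{proof}

\subsection{Main proposition}

\begin{prop}\label{prop:main}
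Let $s,\eps\in(0,1)$, $d\in(0,1]$ and $\kappa>0$. Let $\mu$ be a signed measure on $[\kappa,\infty)$ with $\|\mu\|\le1$ and $\int\xi^2\,d|\mu|<\infty$, and set
\[
V(t):=\int(1-\cos t\xi)\,d\mu(\xi),\qquad G(t):=\int\xi^{2-2s}\cos(t\xi)\,d\mu(\xi).
\]
If $V=0$ and $|G|\le\eps$ on $[-d,d]$, then
\[
\Big|\int d\mu\Big|\le Ce^{-c\sqrt{|\log\eps|}},
\]
where $c,C>0$ depend only on $s$, $d$ and $\kappa$.
\end{prop}

\begin{proof}
Replacing $\xi$, $t$, $\kappa$ by $d\cdot\xi$, $t/d$, $d\cdot\kappa$, we may assume that $d=1$. Since $\|\mu\|\le1$, we may also assume that $\eps\le e^{-1}$. Put $p:=\frac32-s$, so that $1<2p<3$. As $|V|\le2$, the function
\[
U(\zeta):=\int_{|r|>1}V(r)\,(r^2+\zeta)^{-p}\,dr,
\]
defined with the principal branch of the power, is holomorphic in $\C\setminus(-\infty,-1]$.

\smallskip
\textit{Step 1: Smallness on $(-1,0]$.} By scaling, there is $b_s\in(0,\infty)$ with
\begin{equation}\label{eq:scaling}
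b_s\,\xi^{2-2s}=\int_\R(1-\cos r\xi)\,|r|^{-2p}\,dr\qquad\text{for }\xi>0 .
\end{equation}
We multiply this by $\cos(t\xi)$ and integrate with respect to $\mu$. Fubini's theorem applies because $\int\xi^{2-2s}\,d|\mu|<\infty$, and the addition formula gives
\[
\int\cos(t\xi)(1-\cos r\xi)\,d\mu=\tfrac12V(t+r)+\tfrac12V(t-r)-V(t).
\]
As $V$ vanishes on $[-1,1]$, we obtain
\begin{equation}\label{eq:G}
b_s\,G(t)=\int_{|r|>1}V(r)\,|r-t|^{-2p}\,dr\qquad\text{for }|t|<1 .
\end{equation}
Let $\nu$ be the probability measure on $(-1,1)$ with density proportional to $(1-\rho^2)^{p-1}$. Then
\begin{equation}\label{eq:feynman}
\int|r-t\rho|^{-2p}\,d\nu(\rho)=(r^2-t^2)^{-p}\qquad\text{for }|t|<|r| .
\end{equation}
This classical identity (Feynman's parametrization) follows from the substitution $\rho=\frac{t+ru}{r+tu}$, which maps $(-1,1)$ onto itself and satisfies
\[
r-t\rho=\frac{r^2-t^2}{r+tu},\qquad
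1-\rho^2=\frac{(r^2-t^2)(1-u^2)}{(r+tu)^2},\qquad
d\rho=\frac{r^2-t^2}{(r+tu)^2}\,du .
\]
By \eqref{eq:G} and \eqref{eq:feynman} we have $U(-t^2)=b_s\int G(t\rho)\,d\nu(\rho)$ for $|t|<1$. Hence
\begin{equation}\label{eq:small}
|U|\le b_s\,\eps\qquad\text{on }(-1,0].
\end{equation}

\smallskip
\textit{Step 2: Propagation of smallness.} Let $\re z\ge\frac12$. We substitute $|r|=\sqrt{1+\rho^2}$, for which $|dr|\le|d\rho|$, and use the Cauchy--Schwarz inequality:
\begin{equation}\label{eq:bounded}
|U(z^2-1)|\le2\int_\R|z+i\rho|^{-p}|z-i\rho|^{-p}\,d\rho
\le2\int_\R\big(\tfrac14+\rho^2\big)^{-p}\,d\rho=C .
\end{equation}
Now set
\[
z(w):=\frac12\Big(1+\frac1{\sin w}\Big),\qquad \Phi(w):=U\big(z(w)^2-1\big),\qquad 0<\re w<\pi .
\]
In this strip $\re\sin w=\sin(\re w)\cosh(\im w)>0$, so $\re z(w)>\frac12$. Thus $\Phi$ is holomorphic, and $|\Phi|\le C$ by \eqref{eq:bounded}. On the line $\re w=\frac\pi2$ we have $\sin w=\cosh(\im w)\ge1$, so $z(w)\in(\frac12,1]$ and $|\Phi|\le b_s\eps$ by \eqref{eq:small}. The three-lines theorem on $\delta\le\re w\le\frac\pi2$, with $\delta\to0$, yields
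\[
|\Phi(w)|\le C\eps^{2w/\pi}\qquad\text{for }0<w\le\tfrac\pi2 .
\]
Given $y\ge1$, choose $w$ in this interval with $z(w)=\sqrt{1+y^2}$. Then $w\ge\sin w=(2\sqrt{1+y^2}-1)^{-1}\ge\frac1{2y}$, and therefore
\begin{equation}\label{eq:propagated}
|U(y^2)|\le C\eps^{1/(\pi y)}\qquad\text{for }y\ge1 .
\end{equation}

\smallskip
\textit{Step 3: Conclusion.} Let $\psi(x):=\int_\R e^{ix\rho}(1+\rho^2)^{-p}\,d\rho$, so that $\psi(0)>0$. For $|\im\rho|\le\frac12$ we have $\re(1+\rho^2)\ge\frac34+(\re\rho)^2$. We may thus move the contour to $\im\rho=\frac12$, which shows that $|\psi(x)|\le Ce^{-x/2}$ for $x\ge0$. Using once more that $V=0$ on $[-1,1]$, we find
\[
y^{2-2s}U(y^2)=\int_\R V(y\rho)(1+\rho^2)^{-p}\,d\rho=\psi(0)\int d\mu-\int\psi(y\xi)\,d\mu(\xi).
\]
Together with \eqref{eq:propagated} this gives
\[
\Big|\int d\mu\Big|\le C\big(y^2\eps^{1/(\pi y)}+e^{-\kappa y/2}\big)\qquad\text{for }y\ge1 .
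\]
For $y=\sqrt{|\log\eps|}$ we have $\eps^{1/(\pi y)}=e^{-y/\pi}$, and the claim follows.
\end{proof}

\subsection{Proof of the main results}
To reach the energy norms we average the wave in time. For $h\in C_c^\infty(O')$ let
\[
Sh:=\frac1d\int_0^dW_th\,dt,\qquad m(\xi):=\frac1d\int_0^d\cos(t\xi)\,dt .
\]
The function $Sh$ is smooth and supported in $K$. By \eqref{eq:wave}, $S$ multiplies the coefficient $\la h,\phi_k^j\ra$ by $m\big((\lambda_k^j)^{1/2}\big)$, for both $j$. In particular it preserves the mean zero condition. Since $|m(\xi)|\le C(1+\xi^2)^{-1/2}$, we also have
\begin{equation}\label{eq:smoothing}
\|Sh\|_{L^2(M)}\le C\|h\|_{H^{-1}(M)} .
\end{equation}
Averaging the first identity of Lemma \ref{lem:reduction} over $t\in[0,d]$ gives
\begin{equation}\label{eq:meanvalue}
\int m\,d\mu_{f,h}=\int d\mu_{f,h}=\la D_1f,h\ra .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:single}]
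We may assume that $E>0$. Let $h\in C_c^\infty(O')$ with $\|h\|_{H^{-1}(M)}\le1$, and put $\mu:=\mu_{f,Sh}=m\,\mu_{f,h}$. By \eqref{eq:mass} we have $\|\mu\|\le CE$. Lemma \ref{lem:reduction}, applied to $Sh$, shows that the functions $V$ and $G$ associated with $\mu$ satisfy, for $|t|\le d$,
\[
V(t)=0,\qquad |G(t)|\le\|D_sf\|_{L^2(O)}\|W_tSh\|_{L^2(O)}\le C\eps E .
\]
In the last step we used Lemma \ref{lem:wave} and \eqref{eq:smoothing}. Proposition \ref{prop:main}, applied to $\mu/(CE)$, and \eqref{eq:meanvalue} now give
\[
|\la D_1f,h\ra|=\Big|\int d\mu\Big|\le Ce^{-c\sqrt{|\log\eps|}}E .
\]
The theorem follows from \eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Let $f\in C_c^\infty(O')$ have mean zero. For all $h\in C_c^\infty(O')$ we have $\mu_{Sf,h}=m\,\mu_{f,h}$, so \eqref{eq:mass} and \eqref{eq:meanvalue} show that $D_1Sf=D_1f$ in $O'$. We apply Theorem \ref{thm:single} to $Sf\in\widetilde H^{-s}_\diamond(O)$ with $E=\|Sf\|_{H^{-s}(M)}$. By \eqref{eq:smoothing} we have $E\le C\|f\|_{H^{-1}(M)}$, and hence
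\[
\|D_1f\|_{H^1(O')}\le Ce^{-c\sqrt{|\log\eps|}}\|f\|_{H^{-1}(M)} .
\]
Such $f$ are dense in $\widetilde H^{-1}_\diamond(O')$, since the means of an approximating sequence tend to zero and can be removed with a fixed bump function.
\end{proof}

\section{Proof of the main results for the spectral fractional Laplacian}\label{sec:spectral}

We define $\mathcal H^\alpha(\Omega)$, $\widetilde{\mathcal H}^\alpha(O)$ and $\mathcal H^\alpha(O)$ as in Section \ref{sec:spaces}, using the Dirichlet eigenpairs of $-\nabla\cdot a_1\nabla$. For $|\alpha|\le1$ these are the spaces of \cite{BR25}, with uniformly equivalent norms. In particular $\mathcal H^1(\Omega)=H_0^1(\Omega)$ and $\mathcal H^{-1}(\Omega)=H^{-1}(\Omega)$.

\begin{proof}[Proof of Theorem \ref{thm:spectral}]
Section \ref{sec:manifold} used the geometry only through the bound $\lambda_1^j\ge\kappa^2$, the relations \eqref{eq:dual} and \eqref{eq:coeff}, and the waves of Lemma \ref{lem:wave}. The eigenvalue bound and \eqref{eq:coeff} follow from (H') and Poincar\'e's inequality. Formula \eqref{eq:dual} holds for the norm of $\mathcal H^1(O')$, which dominates that of $H^1(O')$ up to a constant.

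For the waves, choose $d\in(0,1]$ with $2d<\dist(O',\R^n\setminus O)$, define $K$ with the Euclidean distance, and let $W_th$ solve the free wave equation in $\R^n$. If $h$ is smooth and supported in $K$, and $|t|\le d$, then $W_th\in C_c^\infty(O)$. Since $a_j=\Id$ in $O$,
\[
\partial_t^2\la W_th,\phi_k^j\ra=-\int_\Omega a_j\nabla W_th\cdot\nabla\phi_k^j\,dx=-\lambda_k^j\la W_th,\phi_k^j\ra ,
\]
which gives \eqref{eq:wave}. The mean zero condition only served to remove the eigenvalue $0$, which is now absent. The proofs of Theorems \ref{thm:single} and \ref{thm:infinite} therefore give (1) and (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iso}]
Fix a ball $O'\Subset O$ and let $\delta:=\|D_1\|_{\widetilde{\mathcal H}^{-1}(O')\to H^1(O')}$. Under the present hypotheses, \cite[Theorem 4.2]{BR25}, which rests on Alessandrini's estimate \cite{A88}, states that $\|\gamma_1-\gamma_2\|_{L^\infty(\Omega)}\le C|\log\delta|^{-\sigma_0}$ for some $\sigma_0>0$. For small $\eps$, Theorem \ref{thm:spectral} gives $|\log\delta|\ge\frac c2\sqrt{|\log\eps|}$, and the claim follows with $\sigma=\sigma_0/2$. For the remaining $\eps$ it follows from $|\gamma_1-\gamma_2|\le\theta^{-1}$.
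\end{proof}

\section{Remarks on optimality}\label{sec:opt}

We do not know whether the modulus in Theorem \ref{thm:infinite} is optimal. We show here that the implication \eqref{eq:mixed} fails, with the logarithm or with any other modulus of continuity. In \cite{BR25} it is deduced from Proposition 3.8 of that article by interpolation. This step requires a bound for all sources, as in the setting of infinitely many measurements, and does not apply to a single source.

\begin{prop}\label{prop:counter}
Let $(M,g_1)$ be a flat torus of dimension $n\ge3$ and let $O'\Subset O$ be small concentric balls. Let $g_2=qg_1$, where $q$ is smooth, $q=1$ on $\overline O$ and $q>1$ elsewhere. Then there are $f_k\in C_c^\infty(O')$ with mean zero such that
\[
\lim_{k\to\infty}\frac{\|D_sf_k\|_{H^s(O)}}{\|f_k\|_{H^{-s}(M)}}=0,\qquad
\lim_{k\to\infty}\frac{\|D_1f_k\|_{H^1(O')}}{\|f_k\|_{H^{-1}(M)}}>0 .
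\]
\end{prop}

These metrics satisfy all the assumptions of \cite[Theorem 1.1]{BR25}.

\begin{proof}
\textit{Step 1: The local data differ.} Choose $f_0\in C_c^\infty(O')$ with mean zero and $\int x_1f_0\,dx\ne0$. The mean zero solution $v_j$ of $-\Delta_{g_j}v_j=f_0$ maximizes $J_j(v):=2\la f_0,v\ra-\int_M|\nabla v|_{g_j}^2\,dV_{g_j}$, and $J_j(v_j)=\la f_0,v_j\ra$. Hence
\[
\la D_1f_0,f_0\ra\ge J_1(v_2)-J_2(v_2)=\int_M(q^{n/2-1}-1)|\nabla v_2|^2\,dx .
\]
If the right-hand side were zero, the smooth function $v_2$ would equal a constant $b$ outside $O$. Green's formula would then give $\int x_1f_0\,dx=-\int_Ox_1\Delta(v_2-b)\,dx=0$. Thus $D_1f_0\ne0$ in $O'$.

\smallskip
\textit{Step 2: A bound for $D_s$.} Let $f\in C_c^\infty(O')$ have mean zero, and let $h\in C_c^\infty(O)$. Propagating $f$ instead of $h$ in the proof of Lemma \ref{lem:reduction}, we see that $V(t)=\int(1-\cos t\xi)\,d\mu_{f,h}$ vanishes for $|t|\le d$. By \eqref{eq:scaling} and \eqref{eq:mass},
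\[
b_s|\la D_sf,h\ra|=\Big|\int_{|r|>d}V(r)\,|r|^{2s-3}\,dr\Big|\le C\|f\|_{H^{-1}(M)}\|h\|_{H^{-1}(M)} .
\]
In view of \eqref{eq:dual}, this shows that $\|D_sf\|_{H^s(O)}\le\|D_sf\|_{H^1(O)}\le C\|f\|_{H^{-1}(M)}$.

\smallskip
\textit{Step 3: Adding oscillations.} Fix $0\ne\chi\in C_c^\infty(O')$ and let $e_k:=\partial_1(\chi\sin(kx_1))$. These functions have mean zero and are bounded in $H^{-1}(M)$. For large $k$,
\[
\|e_k\|_{H^{-s}(M)}\ge\frac{\|e_k\|_{L^2(M)}^2}{\|e_k\|_{H^s(M)}}\ge ck^{1-s}.
\]
Hence $f_k:=f_0+k^{-(1-s)/2}e_k$ converges to $f_0$ in $H^{-1}(M)$, while $\|f_k\|_{H^{-s}(M)}\to\infty$. The first limit now follows from Step 2. The second follows from Step 1 and the continuity of $D_1$.
\end{proof}

\begin{thebibliography}{CGRU23}

\bibitem[A88]{A88} G.~Alessandrini, \emph{Stable determination of conductivity by boundary measurements}, Appl. Anal. 27 (1988), 153--172.

\bibitem[BR25]{BR25} H.~Baers and A.~R\"uland, \emph{Transfer of stability from the classical to the fractional anisotropic Calder\'on problem}, arXiv:2510.02242 (2025).

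\bibitem[BR26]{BR26} H.~Baers and A.~R\"uland, \emph{On the transfer of stability from the local to the fractional anisotropic Calder\'on problem with exterior measurements}, arXiv:2604.10749 (2026).

\bibitem[BZ25]{BZ25} N.~Burq and C.~Zuily, \emph{Domains of dependence for subelliptic wave equations and unique continuation for fractional powers of H\"ormander's operators}, ESAIM Control Optim. Calc. Var. 31 (2025), Paper No.~88.

\bibitem[CS07]{CS07} L.~Caffarelli and L.~Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations 32 (2007), 1245--1260.

\bibitem[CGT82]{CGT82} J.~Cheeger, M.~Gromov and M.~Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53.

\bibitem[CGRU23]{CGRU23} G.~Covi, T.~Ghosh, A.~R\"uland and G.~Uhlmann, \emph{A reduction of the fractional Calder\'on problem to the local Calder\'on problem by means of the Caffarelli--Silvestre extension}, arXiv preprint (2023).

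\bibitem[F21]{F21} A.~Feizmohammadi, \emph{Fractional Calder\'on problem on a closed Riemannian manifold}, arXiv:2110.07500 (2021).

\bibitem[FGKU21]{FGKU21} A.~Feizmohammadi, T.~Ghosh, K.~Krupchyk and G.~Uhlmann, \emph{Fractional anisotropic Calder\'on problem on closed Riemannian manifolds}, arXiv:2112.03480 (2021).

\bibitem[FKU26]{FKU26} A.~Feizmohammadi, K.~Krupchyk and G.~Uhlmann, \emph{Fractional Calder\'on problem with a potential}, arXiv:2610.06766 (2026).

\bibitem[GFR20]{GFR20} M.~\'A.~Garc\'ia-Ferrero and A.~R\"uland, \emph{On two methods for quantitative unique continuation results for some nonlocal operators}, arXiv:2003.06402 (2020).

\bibitem[GSU20]{GSU20} T.~Ghosh, M.~Salo and G.~Uhlmann, \emph{The Calder\'on problem for the fractional Schr\"odinger equation}, Anal. PDE 13 (2020), 455--475.

\bibitem[GU21]{GU21} T.~Ghosh and G.~Uhlmann, \emph{The Calder\'on problem for nonlocal operators}, arXiv preprint (2021).

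\bibitem[M72]{M72} K.~Masuda, \emph{Anti-locality of the one-half power of elliptic differential operators}, Publ. Res. Inst. Math. Sci. 8 (1972), 207--210.

\bibitem[Ru87]{Ru87} W.~Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill, 1987.

\bibitem[R23]{R23} A.~R\"uland, \emph{Revisiting the anisotropic fractional Calder\'on problem using the Caffarelli--Silvestre extension}, arXiv preprint (2023).

\bibitem[RS20]{RS20} A.~R\"uland and M.~Salo, \emph{The fractional Calder\'on problem: low regularity and stability}, Nonlinear Anal. 193 (2020), 111529.

\bibitem[T11]{T11} M.~E.~Taylor, \emph{Partial Differential Equations I: Basic Theory}, 2nd ed., Springer, 2011.

\end{thebibliography}

\end{document}
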